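\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ffield}{\mathbb{F}_q(\!(t^{-1})\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of a sum-product theorem in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Jones proved that $|A+A|^3|AA|^2\gg_\epsilon q^{-1}|A|^{6-\epsilon}$ for every finite set $A$ of Laurent series over $\mathbb{F}_q$. We give a short, self-contained proof by counting pairs of consecutive points on lines. It yields the stronger inequality $|A+A|^2|AA|^2\gg q^{-1}|A|^5$, which raises the sum-product exponent in $\ffield$ from $6/5-\epsilon$ to $5/4$. The proof applies equally to $\mathbb{Q}_p$.
\end{abstract}
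\maketitle

\section{Introduction}

The sumset and product set of a finite subset $A$ of a field are
\[A+A=\{a+b:a,b\in A\}\qquad\text{and}\qquad AA=\{ab:a,b\in A\}.\]
The sum-product problem asks how small the two can be simultaneously.

\cite{ErSz} showed that $\max\{|A+A|,|AA|\}\gg|A|^{1+\delta}$ for sets of integers, with an absolute $\delta>0$. Over $\mathbb{R}$, \cite{El} obtained the exponent $5/4$ from the Szemer\'edi--Trotter theorem. \cite{So05} reached the same exponent over $\mathbb{C}$ by an elementary argument, and later proved $4/3-\epsilon$ over $\mathbb{R}$ \citep{So09}. The conjectured exponent $2-\epsilon$ has recently been shown to fail in $\mathbb{R}$, in $\mathbb{Q}_p$ and in fields of Laurent series by \cite{BSSZ}.

In characteristic $p$, the line of work begun by \cite{BKT} has led to the Szemer\'edi--Trotter theorems of \cite{Le} and \cite{MX}. Combined with Elekes's argument these give $|A+A||AA|\gg\min\{|A|^{5/2},p|A|\}$, which is trivial once $|A|\geq p$.

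Our subject is the field $\ffield$ of Laurent series over $\mathbb{F}_q$, with no restriction on the size of $A$. Here \cite{BJ} proved that
\begin{equation}\label{eq:BJ}
|A+A|^3|AA|^2\gg_\epsilon q^{-1}|A|^{6-\epsilon}
\end{equation}
for every $\epsilon>0$. The resulting exponent $6/5-\epsilon$ is recorded as the best known by \cite{BSSZ}. The proof of \eqref{eq:BJ} combines Solymosi's complex argument with dyadic pigeonholing to find a long chain of nested balls. It then extracts a `separable' set from the chain, bounds the $k$-fold additive energy of that set, and applies Pl\"unnecke's inequality with $k$ large. A variant for $A+A-A$ due to \cite{Br} takes the same route.

We replace these steps by a greedy choice of balls and one double count, and use no outside results. The conclusion is also stronger.

\begin{theorem}\label{theorem:main}
Every finite $A\subset\ffield$ satisfies
\[|A+A|^2|AA|^2\geq 2^{-10}q^{-1}|A|^5.\]
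\end{theorem}

Multiplying by $|A+A|\geq|A|$ recovers \eqref{eq:BJ}, with the same dependence on $q$ and without the $\epsilon$.

\begin{corollary}\label{corollary:main}
Every finite $A\subset\ffield$ satisfies
\[|A+A|^3|AA|^2\geq 2^{-10}q^{-1}|A|^6\]
and
\[\max\{|A+A|,|AA|\}\geq 2^{-5/2}q^{-1/4}|A|^{5/4}.\]
\end{corollary}

The example $A=\mathbb{F}_q$ shows that the factor $q^{-1}$ in Theorem~\ref{theorem:main} is best possible. Bloom and Jones also treat the $p$-adic numbers, and our proof covers these too.

\begin{theorem}\label{theorem:padic}
If $p$ is prime then every finite $A\subset\mathbb{Q}_p$ satisfies
\[|A+A|^2|AA|^2\geq 2^{-10}p^{-1}|A|^5.\]
\end{theorem}

Several of the ingredients are borrowed. The reduction to lines in $(A+A)\times AA$ is that of \cite{El}. Counting lines through pairs of nearby points is the method of \cite{So05} and \cite{ST}, and the idea of using non-archimedean balls for this problem is due to \cite{BJ}. Lemma~\ref{lemma:separate} is a form of the standard bottom-up partition of a tree \citep[compare][]{KM}, and orderings in which each set of a family separates few consecutive pairs are familiar from \cite{CW}. Cell decompositions in valued fields with finite residue field were used by \cite{BM} to prove incidence bounds, with exponents depending on $q$; see also \cite{Ta}. What we add is the way these are combined: one coordinate is handled by an ordering and the other by balls.

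Section~\ref{section:ff} collects the facts about balls that we need and outlines the argument.

\section{Function fields}\label{section:ff}

Write $x\in\ffield$ as $\sum_{i\in\mathbb{Z}}x(i)t^i$, where the digits $x(i)\in\mathbb{F}_q$ vanish for all large $i$. The usual norm $\norm{x}=q^{\deg x}$, with $\norm{0}=0$, is multiplicative, and for $x\neq y$
\begin{equation}\label{eq:digits}
\norm{x-y}=q^i,\quad\text{where $i$ is the largest index with $x(i)\neq y(i)$.}
\end{equation}
By a \emph{ball} we mean a set
\[B(w,q^j)=\{x\in\ffield:\norm{x-w}\leq q^j\}\]
with $j\in\mathbb{Z}$, and we call $q^j$ its radius. It consists of those $x$ with $x(i)=w(i)$ for all $i>j$.

Fix any ordering of the $q$ digits, and give $\ffield$ the lexicographic order: for distinct $x$ and $y$, put $x<y$ if $x(i)<y(i)$ at the index $i$ in \eqref{eq:digits}. This is a total order. The following facts are standard.

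\begin{lemma}\label{lemma:balls}
Let $B=B(w,q^j)$ be a ball.
\begin{enumerate}
\item[(i)] $B$ is a union of $q$ balls of radius $q^{j-1}$.
\item[(ii)] If $u,v\in\ffield$ and $u\neq0$ then $\{x:ux+v\in B\}$ is a ball.
\item[(iii)] $B$ is an interval: if $x<y<z$ and $x,z\in B$ then $y\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split $B$ according to the digit at index $j$. The set in (ii) is $B((w-v)/u,q^j/\norm{u})$. For (iii), if $y\notin B$ then the largest index $i$ with $y(i)\neq w(i)$ exceeds $j$. This index decides the comparison of $y$ with every element of $B$, always in the same way, so $y$ cannot lie between two of them.
\end{proof}

We shall bound the number of lines that contain many points of a grid $X\times Y$. Since two points determine a line, it is enough to find a notion of closeness for which the grid has few close pairs of points, while each of our lines has many.

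Over $\mathbb{R}$ one can call two elements of $X$, or of $Y$, close if few others lie between them. Most consecutive points on a line are then close in both coordinates, because linear functions are monotone. In $\ffield$ they need not be. However, parts (ii) and (iii) of Lemma~\ref{lemma:balls} provide a substitute: \emph{as $x$ increases, $ux+v$ enters any given ball at most once and leaves it at most once.} We therefore keep the real definition of closeness in $X$, and call two elements of $Y$ close if they are not separated by any member of a small family of balls.

This family is constructed in Section~\ref{section:separate}. The count is carried out in Section~\ref{section:count}, which ends with the proofs of the theorems.

\section{Separating by balls}\label{section:separate}

A ball \emph{separates} two points if it contains exactly one of them. Given a family $\mathcal{B}$ of balls, call two points, possibly equal, \emph{$\mathcal{B}$-close} if no member of $\mathcal{B}$ separates them.

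\begin{lemma}\label{lemma:separate}
Let $Y\subset\ffield$ be finite and let $m\geq1$ be real. There is a family $\mathcal{B}$ of at most $|Y|/m$ balls such that each element of $Y$ is $\mathcal{B}$-close to at most $qm$ elements of $Y$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If $|Y|\leq m$, take the empty family. Otherwise let $B$ be a ball of least radius with $|B\cap Y|>m$. This exists because a large enough ball contains $Y$, while all small enough balls contain at most one point of $Y$. By minimality and Lemma~\ref{lemma:balls}(i), we have $|B\cap Y|\leq qm$.

Form $\mathcal{B}$ by adding $B$ to the family given by the inductive hypothesis for $Y\setminus B$. Then $|\mathcal{B}|\leq1+(|Y|-m)/m=|Y|/m$. No point of $B$ is $\mathcal{B}$-close to a point outside $B$. The required bound therefore holds for elements of $B\cap Y$ because $|B\cap Y|\leq qm$, and for elements of $Y\setminus B$ by the inductive hypothesis.
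\end{proof}

\section{Counting close pairs}\label{section:count}

The double count gives a Szemer\'edi--Trotter bound for Cartesian products.

\begin{lemma}\label{lemma:lines}
Let $X,Y\subset\ffield$ be finite and let $n\geq2$ be an integer. The number $L$ of lines $y=ux+v$ with $u\neq0$ that contain at least $n$ points of $X\times Y$ satisfies
\[L\leq\frac{64q|X|^2|Y|^2}{(n-1)^3}.\]
\end{lemma}

\begin{proof}
We may assume that $|Y|\geq n$, since otherwise $L=0$. Put $r=(n-1)/4$. Lemma~\ref{lemma:separate} with $m=|Y|/r$ gives a family $\mathcal{B}$ of at most $r$ balls. Call an ordered pair of points $(x,y),(x',y')\in X\times Y$ with $x<x'$ \emph{close} if
\begin{enumerate}
\item[(a)] the interval $(x,x']$ contains at most $|X|/r$ elements of $X$, and
\item[(b)] $y$ and $y'$ are $\mathcal{B}$-close.
\end{enumerate}
Given $(x,y)$, there are at most $|X|/r$ choices for $x'$ and at most $q|Y|/r$ choices for $y'$. Hence there are at most $q|X|^2|Y|^2/r^2$ close pairs.

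Now take one of the $L$ lines, and on it points $(x_1,y_1),\ldots,(x_n,y_n)$ of $X\times Y$ with $x_1<\cdots<x_n$. These form $n-1=4r$ consecutive pairs. The intervals $(x_i,x_{i+1}]$ are disjoint, so (a) fails for at most $r$ of the pairs. For any ball $B$, the indices $i$ with $y_i=ux_i+v\in B$ are consecutive, by Lemma~\ref{lemma:balls}(ii) and (iii). Thus $B$ separates $y_i$ from $y_{i+1}$ for at most two values of $i$, and (b) fails for at most $2|\mathcal{B}|\leq2r$ of the pairs.

Each line therefore contains at least $r$ close pairs. A close pair lies on only one line, so
\[Lr\leq\frac{q|X|^2|Y|^2}{r^2},\]
which is the stated bound.
\end{proof}

It remains to apply this to Elekes's lines.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $n=|A|$. The theorem is trivial for $n\leq1$, so suppose that $n\geq2$. The lines $y=d(x-c)$ with $c\in A$ and $d\in A\setminus\{0\}$ are distinct, and there are at least $n(n-1)$ of them. Each contains $n$ points of $(A+A)\times AA$, namely $(a+c,ad)$ for $a\in A$. By Lemma~\ref{lemma:lines},
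\[|A+A|^2|AA|^2\geq\frac{n(n-1)^4}{64q}\geq\frac{n^5}{2^{10}q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:padic}]
Write $x\in\mathbb{Q}_p$ as $\sum_i x(i)p^{-i}$, with digits $x(i)\in\{0,\ldots,p-1\}$ that vanish for all large $i$. The $p$-adic norm is multiplicative and satisfies \eqref{eq:digits} with $q=p$. Nothing else about the digits or the norm was used above, so the same proof applies.
\end{proof}

\end{document}
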